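\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the high frequency bound for the total cross section
of an obstacle of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lakshtanov and Vainberg showed that, at high frequencies, the total cross section
of a Dirichlet or Neumann obstacle is at most four times the area of its shadow.
The bound is pointwise in the wave number $k$ for smooth non-trapping obstacles,
and it holds after averaging in $k$ for Lipschitz obstacles. We give a short proof
of both statements. The plane wave is replaced by an explicit beam, and the
exponentially small error is controlled by an a priori estimate that comes from
the spectral theorem. The proof also allows averaging intervals of length
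$e^{-o(k)}$ in place of inverse powers of $k$.
\end{abstract}

\section{Introduction}

\textbf{An a priori estimate for the scattering amplitude.}
Let $\mathcal O\subset\mathbb R^3$ be a bounded open set with Lipschitz boundary
and connected exterior $\Omega=\mathbb R^3\setminus\overline{\mathcal O}$. We write
$r=(r',z)$ with $r'\in\mathbb R^2$. By an \emph{incident wave} we mean any solution
$\Psi$ of $(\Delta+k^2)\Psi=0$, $k>0$, in the whole space. Its \emph{scattered wave}
$u=u[\Psi]$ is the unique weak solution of
\[
(\Delta+k^2)u=0\ \text{ in }\Omega,\qquad
\lim_{R\to\infty}\int_{|r|=R}\Big|\frac{\partial u}{\partial|r|}-iku\Big|^2dS=0,
\]
such that $U=\Psi+u$ satisfies the boundary condition
\begin{equation}\label{bc}
U|_{\partial\Omega}=0\qquad\text{or}\qquad
\frac{\partial U}{\partial n}\Big|_{\partial\Omega}=0 .
\end{equation}
One of these two conditions is fixed throughout; the proofs are the same for both.
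The \emph{scattering amplitude} $u_\infty=u_\infty[\Psi]$ is defined by
\[
u(r)=\frac{e^{ik|r|}}{|r|}\,u_\infty(\theta)+O(|r|^{-2}),\qquad \theta=r/|r|\in S^2 .
\]
It depends linearly on $\Psi$. Norms and inner products without a subscript are
those of $L_2(S^2)$ or $L_2(\Omega)$.

The first theorem says that an incident wave which is small near the obstacle is
scattered weakly, at least on average in $k$.

\begin{theorem}\label{apriori}
Let $Q$ be a bounded open neighborhood of $\overline{\mathcal O}$. There is a
function $m\in L_2(1,\infty)$ such that every incident wave satisfies
\[
\|u_\infty[\Psi]\|\le k^5\,m(k)\,\sup_Q|\Psi|,\qquad k\ge1 .
\]
If the obstacle is infinitely smooth and non-trapping, then $m$ is also bounded.
\end{theorem}

\textbf{Remark.} The power of $k$ is unimportant here. Related polynomial bounds for
the whole cut-off resolvent, outside a small set of frequencies, are proved in
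\cite{LSW} using resonances. We do not need them.

\medskip
\textbf{The bound by four geometrical cross sections.}
Direct the $z$-axis along the incident plane wave. The \emph{total cross section}
is $\sigma(k)=\|u_\infty[e^{ikz}]\|^2$. The \emph{geometrical cross section}
$\Theta$ is the area of the shadow $\Pi$, which is the projection of
$\overline{\mathcal O}$ onto the $r'$-plane.\footnote{Projecting $\mathcal O$ gives
the same area. By the interior cone property, the projection of $\mathcal O$ has
positive lower density at every point of $\Pi$, and Lebesgue's density theorem
applies.}

For smooth strictly convex bodies $\sigma(k)$ tends to $2\Theta$ \cite{MT}.
Lakshtanov, Sleeman and Vainberg \cite{LSV} found a non-convex body for which
$\sigma(k_n)\to4\Theta$ along a sequence $k_n\to\infty$. Lakshtanov and Vainberg
\cite[Theorem 4]{LV} then showed that the factor four cannot be exceeded. The
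following theorem contains their result.

\begin{theorem}\label{main}
1) If the obstacle is infinitely smooth and non-trapping, then
\[
\limsup_{k\to\infty}\sigma(k)\le4\Theta .
\]

2) Let the obstacle be Lipschitz. If $0<\alpha(k)\le\alpha_0$ and
$k^{-1}\ln\alpha(k)\to0$ as $k\to\infty$, then
\[
\limsup_{k\to\infty}\frac1{2\alpha(k)}\int_{k-\alpha(k)}^{k+\alpha(k)}\sigma(k')\,dk'
\le4\Theta .
\]
\end{theorem}

\textbf{Remarks.} 1) In \cite{LV} it is assumed that $k^{-N}<\alpha(k)<\alpha_0$
for some $N$, which is a special case.

2) The proof splits the scattered wave into two parts. For a given $\varepsilon>0$
and large $k$, the first has cross section at most $4(\Theta+\varepsilon)$. The cross
section of the second has integral $O(e^{-ck})$ over $(k,\infty)$, where
$c=c(\varepsilon)>0$. The corresponding remainder in \cite{LV} is $O(k^{-\infty})$.

\medskip
The plan of the proof is due to \cite{LV}, which contains the only earlier proof
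known to us: replace the plane wave by a beam slightly wider than the shadow, apply
unitarity to the beam, and estimate the error. Cutting off a plane wave transversally
in order to bound averaged cross sections goes back to Enss and Simon \cite{ES}; see
also Amrein and Pearson \cite{AP} for averaged bounds in potential scattering.

We simplify both technical parts of \cite{LV}. There the beam is an integral of
$\sin(k|r-q|)/|r-q|$ against a smooth cut-off, combined with its $z$-derivative. It
is analyzed by repeated integration by parts and by stationary phase in four
variables. We use the same kernel with $z$ replaced by $z-i$, and no cut-off. The
analysis then reduces to one exact integration and Plancherel's theorem. The shifted
kernel is known in optics: complex source points are due to Deschamps \cite{D}, and
the nonsingular form appears in \cite{SS,UL}. The exact integration is the classical
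computation of the field on the axis of a circular aperture.

The error is handled in \cite{LV} by estimates of the Dirichlet-to-Neumann and
Neumann-to-Dirichlet operators for real and complex $k$, followed by a contour
deformation. Theorem \ref{apriori} takes the place of all of these, and we neither
use nor reprove them.

\section{Proof of the a priori estimate}

Choose $a$ with $\overline Q\subset(-a,a)^3$ and put $\Omega_a=\Omega\cap(-a,a)^3$.
Functions on $\Omega_a$ are extended by zero. Let $H$ be the self-adjoint operator
$-\Delta$ in $L_2(\Omega)$ with the boundary condition \eqref{bc}. We use two
standard facts, on which \cite{LV} also relies.

\smallskip
(A) \emph{Limiting absorption} (\cite[Lecture 4]{W}, \cite[Chapter 4]{DZ}). For
$k>0$ and $f\in L_2(\Omega_a)$, the equation $-(\Delta+k^2)w=f$ has a unique solution
$w=R(k)f$ satisfying \eqref{bc} and the radiation condition. In $L_2(\Omega_a)$ it is
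the limit of $(H-k^2-i\varepsilon)^{-1}f$ as $\varepsilon\downarrow0$, and $R(k)$ is
a bounded operator in $L_2(\Omega_a)$.

\smallskip
(B) \emph{The non-trapping estimate} (\cite{V,MS}; see also \cite[Section 1]{BSW}).
If the obstacle is infinitely smooth and non-trapping, that is, all generalized
billiard rays leave any given ball in a uniformly bounded time, then
$\|R(k)f\|_{L_2(\Omega_a)}\le Ck^{-1}\|f\|$ for $k\ge1$.

\medskip
\textbf{Proof of Theorem \ref{apriori}.}
Let $T_kf$ be the amplitude of the outgoing wave $R(k)f$. Green's formula gives
\begin{equation}\label{green}
k\|T_kf\|^2=\Im\,(R(k)f,f).
\end{equation}
In particular, each $T_k:L_2(\Omega_a)\to L_2(S^2)$ is bounded. By the spectral
theorem, $\Im((H-\lambda-i\varepsilon)^{-1}f,f)$ is nonnegative, and its integral
over $\lambda\in\mathbb R$ equals $\pi\|f\|^2$. Put $\lambda=k^2$ and let
$\varepsilon\downarrow0$. By (A), \eqref{green} and Fatou's lemma,
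\begin{equation}\label{bessel}
\int_0^\infty2k^2\|T_kf\|^2\,dk\le\pi\|f\|^2 .
\end{equation}

This estimate concerns a source independent of $k$, so we apply it to the terms of a
Fourier series. Let $e_n$ be the restriction of $e^{i\pi n\cdot r/a}$ to $\Omega_a$,
and put
\[
m_0(k)=\sum_{n\in\mathbb Z^3}(1+|n|)^{-4}\,\|T_ke_n\| .
\]
The weights are summable, and $\|e_n\|$ does not depend on $n$. Hence
$m_0\in L_2(1,\infty)$ by \eqref{bessel} and the triangle inequality. In the smooth
non-trapping case $m_0$ is bounded on $[1,\infty)$, by \eqref{green} and (B). The
Fourier coefficients of any $f\in C_0^\infty(\Omega_a)$ are at most
$C(1+|n|)^{-4}\|f\|_{C^4}$ in modulus, so
\begin{equation}\label{source}
\|T_kf\|\le Cm_0(k)\|f\|_{C^4}.
\end{equation}

Now fix $\chi\in C_0^\infty(Q)$ equal to one near $\overline{\mathcal O}$. The function
$u[\Psi]+\chi\Psi$ satisfies \eqref{bc} and equals $u[\Psi]$ outside $Q$. It is
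therefore $R(k)f$, where
\[
f=-2\nabla\chi\cdot\nabla\Psi-\Psi\Delta\chi\in C_0^\infty(\Omega_a),
\]
and $u_\infty[\Psi]=T_kf$. The function $\Psi(r)e^{kt}$ is harmonic in
$(r,t)\in\mathbb R^4$. Apply the derivative estimates for harmonic functions in the
balls of radius $k^{-1}\operatorname{dist}(\operatorname{supp}\chi,\partial Q)$
centered at the points $(r,0)$, $r\in\operatorname{supp}\chi$. They give
$\|f\|_{C^4}\le Ck^5\sup_Q|\Psi|$. By \eqref{source}, the theorem holds with $m$ a
constant multiple of $m_0$. \qed

\section{Proof of the bound for the total cross section}

We shall approximate $e^{ikz}$ near the obstacle by a superposition of plane waves,
\begin{equation}\label{herglotz}
\Phi(r)=\int_{S^2}g(\omega)\,e^{ik\omega\cdot r}\,d\omega,\qquad g\in L_2(S^2).
\end{equation}
Lemma \ref{beam} provides a density $g$ whose norm is controlled by the area of the
shadow. Lemma \ref{unit} bounds the amplitude scattered from $\Phi$ by that norm, and
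Theorem \ref{apriori} takes care of $e^{ikz}-\Phi$.

Fix $\delta>0$. Let $Q$ be the open $\delta$-neighborhood of $\overline{\mathcal O}$
in $\mathbb R^3$. Let $M$ be the closed $2\delta$-neighborhood of $\Pi$ in
$\mathbb R^2$, and let $|M|$ be its area. Constants below may depend on $\delta$ but
not on $k$. For $\omega=(\omega',\omega_3)\in S^2$ put
\[
g(\omega)=\frac{k^2}{4\pi^2}\,e^{k(\omega_3-1)}F(k\omega'),\qquad
F(\xi)=\int_Me^{-i\xi\cdot q}\,dq .
\]

\begin{lemma}\label{beam}
For this $g$ there are $C>0$ and $\gamma\in(0,1]$ such that, for $k\ge1$,

1) $\displaystyle\frac{4\pi^2}{k^2}\|g\|^2\le|M|+Ck^2e^{-k}$,

2) $\displaystyle\sup_Q|\Phi-e^{ikz}|\le Ck^2e^{-\gamma k}$.
\end{lemma}

\textbf{Proof.} 1) If $\omega_3\le1/2$, then $e^{2k(\omega_3-1)}\le e^{-k}$, and we use
$|F|\le|M|$. If $1/2\le\omega_3\le1$, then
$e^{2k(\omega_3-1)}\le e^{2(\omega_3-1)}\le\omega_3$; the last inequality holds at both
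endpoints, and so between them by convexity. Since $\omega_3\,d\omega=d\omega'$ on the
upper hemisphere, Plancherel's theorem gives
\[
\frac{4\pi^2}{k^2}\|g\|^2\le\frac{k^2}{4\pi^2}\int_{\mathbb R^2}|F(k\omega')|^2d\omega'
+Ck^2e^{-k}=|M|+Ck^2e^{-k}.
\]

2) The identity
\[
\int_{S^2}e^{ik\omega\cdot\zeta}\,d\omega=4\pi\frac{\sin k\rho}{k\rho},\qquad
\rho^2=\zeta_1^2+\zeta_2^2+\zeta_3^2,
\]
extends from real $\zeta$ to all $\zeta\in\mathbb C^3$, because both sides are entire.
With $\zeta=(r'-q,z-i)$ it turns \eqref{herglotz} into
\begin{equation}\label{kernel}
\Phi(r)=\frac k\pi\,e^{-k}\int_M\frac{\sin k\rho}{\rho}\,dq,\qquad
\rho^2=s^2+(z-i)^2,\quad s=|q-r'| .
\end{equation}
The functions $\sin k\rho/\rho$ and $\cos k\rho$ are entire in $\rho^2$, so the sign of
$\rho$ is irrelevant.

We claim that $|\Im\rho|<1$ when $s>0$. If $\rho=\mu+i\nu$, then $\mu\nu=-z$ and
$\mu^2-\nu^2=s^2+z^2-1$. The inequality $|\nu|\ge1$ would give $|\mu|\le|z|$, hence
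$\mu^2-\nu^2\le z^2-1$ and $s=0$. This proves the claim. Since $|\Im\rho|$ is
continuous in $(s,z)$, there is by compactness a $\gamma\in(0,1]$ such that
$|\Im\rho|\le1-\gamma$ whenever $r\in\overline Q$, $q\in M$ and $s\ge\delta$. At all
such points
\begin{equation}\label{small}
|\cos k\rho|\le e^{(1-\gamma)k},\qquad
\Big|\frac{\sin k\rho}{\rho}\Big|=\Big|\int_0^k\cos t\rho\,dt\Big|\le ke^{(1-\gamma)k}.
\end{equation}

Let $r\in Q$. The disc $s\le\delta$ lies in $M$. By \eqref{small}, the rest of $M$
contributes $O(k^2e^{-\gamma k})$ to \eqref{kernel}. Since
$\partial_s\cos k\rho=-ks\,\sin k\rho/\rho$, the disc contributes exactly
\[
2ke^{-k}\int_0^\delta\frac{\sin k\rho}{\rho}\,s\,ds
=2e^{-k}\cos k(z-i)-2e^{-k}\cos k\rho\,\big|_{s=\delta}.
\]
The first term equals $e^{ikz}+e^{-2k}e^{-ikz}$, and the second is $O(e^{-\gamma k})$
by \eqref{small}. \qed

\medskip
The next lemma is the classical unitarity bound. We include its proof.

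\begin{lemma}\label{unit}
Every wave of the form \eqref{herglotz} satisfies
$\|u_\infty[\Phi]\|\le\dfrac{4\pi}{k}\|g\|$.
\end{lemma}

\textbf{Proof.} Let $u=u[\Phi]$, and let $S$ be a sphere enclosing the obstacle, with
outer normal $n$. Green's representation of an outgoing wave \cite[Section 2.2]{CK}
gives
\[
4\pi u_\infty(\theta)=\int_S\big(u\,\partial_ne^{-ik\theta\cdot r}
-e^{-ik\theta\cdot r}\partial_nu\big)\,dS .
\]
Thus $4\pi(u_\infty,g)=\int_S(u\,\partial_n\overline\Phi-\overline\Phi\,\partial_nu)\,dS$.
Expanding the flux $J(U)=\Im\int_S\overline U\,\partial_nU\,dS$ at $U=\Phi+u$, we get
\[
J(\Phi+u)=J(\Phi)+J(u)-4\pi\Im\,(u_\infty,g).
\]
By Green's formula, $J(\Phi)=0$, $J(u)=k\|u_\infty\|^2$ and, in view of \eqref{bc},
$J(\Phi+u)=0$. Hence
$k\|u_\infty\|^2=4\pi\Im(u_\infty,g)\le4\pi\|u_\infty\|\,\|g\|$. \qed

\medskip
\textbf{Proof of Theorem \ref{main}.}
Write
\[
u_\infty[e^{ikz}]=u_\infty[\Phi]+u_\infty[e^{ikz}-\Phi].
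\]
By Lemma \ref{unit} and part 1) of Lemma \ref{beam}, the first term has norm at most
$2\sqrt{|M|}+Cke^{-k/2}$. By Theorem \ref{apriori} and part 2) of Lemma \ref{beam},
the second has norm at most $Ck^7e^{-\gamma k}m(k)$. With $c=\gamma/3$ we obtain
\begin{equation}\label{final}
\sqrt{\sigma(k)}\le2\sqrt{|M|}+Ce^{-ck}\big(1+m(k)\big),\qquad k\ge1 .
\end{equation}

In case 1) the function $m$ is bounded, so $\limsup\sigma(k)\le4|M|$. In case 2) take
the root mean square of \eqref{final} over $[k-\alpha(k),k+\alpha(k)]$. For
$k\ge1+\alpha_0$ the triangle inequality gives
\[
\bigg(\frac1{2\alpha(k)}\int_{k-\alpha(k)}^{k+\alpha(k)}\sigma(k')\,dk'\bigg)^{1/2}
\le2\sqrt{|M|}+Ce^{-c(k-\alpha_0)}
\bigg(1+\frac{\|m\|_{L_2(1,\infty)}}{\sqrt{2\alpha(k)}}\bigg).
\]
The last term tends to zero, because $\alpha(k)=e^{o(k)}$. So the upper limit of the
averages is also at most $4|M|$. Finally, $\Pi$ is compact, and therefore
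$|M|\to\Theta$ as $\delta\to0$. Both statements follow. \qed

\end{document}
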